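# Recursive Threads with Re-entrant Locks and Bounded Lock Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study programs whose threads interact only through locks. A thread may be recursive, and it may be re-entrant, that is, able to acquire a lock that it already holds. The reachability problem asks whether all threads can be in given states at the same time. It is undecidable in general, and its status for nested re-entrant locks has been open since 2013. We show that it is decidable in this case and, more generally, for any number of recursive re-entrant threads whose lock chains have bounded length. We then determine exactly which combinations of recursion, re-entrancy and unbounded chains make the problem undecidable. Finally, without re-entrancy and with bounded chains, we show that it is NExpTime-complete, already for two threads and chains of length two.

## 1 Introduction

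*Verifying recursive threads.* A recursive thread over finite data is a pushdown system. Two such systems that can synchronize have an undecidable reachability problem [17]. Locks seem weaker than general synchronization, since they carry no data and can only make a thread wait. Nevertheless, Kahlon, Ivančić and Gupta proved that reachability is undecidable for two recursive threads sharing locks [10]. They also proved it decidable when locks are *nested*, meaning that they are released in the reverse order of their acquisition. This was extended to dynamic thread creation in [14]. Another decidable discipline, contextual locking, is studied in [2, 13].

*Bounding lock chains.* The undecidability proof of [10] uses hand-over-hand locking, in which a thread takes its next lock before releasing the current one. The overlapping critical sections form a *lock chain*, and nested locks give only chains of length one. Kahlon showed that reachability for two threads is decidable when chains have bounded length [8], and later treated fragments of temporal logic in that setting [9]. These results concern locks that are not re-entrant.

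*Re-entrant locks.* A re-entrant lock may be acquired repeatedly by its owner, and becomes free after the same number of releases. Each lock thus carries an unbounded counter. When critical sections are syntactic blocks, the counters can be eliminated [11, 12]. Bonnet, Chadha, Madhusudan and Viswanathan showed that re-entrancy makes reachability undecidable under contextual locking [2]. They left open the case of two recursive threads with nested re-entrant locks. They also noted that it is at least as hard as a problem on pushdown vector addition systems with states (PVASS) that was then open. Reachability in PVASS has since been shown decidable, in dimension one by Bizière and Czerwiński [1] and in general by Guttenberg, Keskin and Meyer [5]. However, a thread that acquires a lock tests the counters of the other threads for zero, and PVASS have no such tests.

*Our contributions.* We answer the question of [2] as part of a complete classification, stated in Section 3. Each thread may or may not be allowed recursion, re-entrancy and unbounded chains, and we settle decidability for every such choice and every number of threads. In Section 4, we show that one finite-state thread with unbounded chains makes reachability undecidable, even if its only partner uses nested re-entrant locks. In Section 5, we prove that $n$ threads with $m$ locks and chains of length at most $c$ need fewer than $(n+1)(2c+1)^{m+1}$ contexts. Together with [5], this gives decidability for re-entrant threads with bounded chains. We also show that exponentially many contexts can be necessary, and that the problem of [8] is NExpTime-complete for any number $n\ge2$ of threads. In Section 6, we obtain the remaining decidable cases by replacing a thread with bounded chains by finitely many of its runs. The proofs of the combinatorial lemmas are in the appendix.

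## 2 Preliminaries

For integers $a\le b$, let $[a,b]=\{a,\dots,b\}$. The positions of a nonempty word $w$ are $0,\dots,|w|-1$, and $w(t)$ is its letter at position $t$. Throughout, $\mathbb L$ is a finite set of locks, given as part of the input, and $m=|\mathbb L|$.

### 2.1 Programs with locks

**Definition 2.1.** A *thread* is a tuple $T=(Q,\Gamma,q_{in},\Delta)$, where $Q$ is a finite set of states, $\Gamma$ is a finite stack alphabet and $q_{in}\in Q$. The set $\Delta$ consists of transitions $(q,\alpha,q')$, where $\alpha$ is an internal action, $\mathsf{push}\,\gamma$, $\mathsf{pop}\,\gamma$, $\mathsf{acq}\,\ell$ or $\mathsf{rel}\,\ell$, with $\gamma\in\Gamma$ and $\ell\in\mathbb L$. Each thread is declared to be *re-entrant* or not. It is *recursive* if it has stack actions.

*Semantics.* A configuration of $T$ consists of a state, a stack and a count $h(\ell)\in\mathbb N$ for each lock. The thread *holds* $\ell$ when $h(\ell)>0$. Stack actions have their usual meaning, and lock actions behave as follows:

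- $\mathsf{acq}\,\ell$ increments $h(\ell)$, and requires $h(\ell)=0$ if $T$ is not re-entrant;
- $\mathsf{rel}\,\ell$ requires $h(\ell)>0$ and decrements $h(\ell)$.

A *local run* is a finite sequence of such steps, starting from $q_{in}$ with an empty stack and all counts zero. Its *trace* is the word over $2^{\mathbb L}$ that lists the held sets of its successive configurations.

A *program* is a tuple $(T_1,\dots,T_n)$ of threads. A *run* is an interleaving of one local run per thread in which the held sets are pairwise disjoint at all times. Time $t$ refers to the configuration after $t$ steps. A *context* is a maximal sequence of consecutive steps of one thread [16]. We abbreviate $\mathsf{acq}\,\ell;\mathsf{rel}\,\ell$ by $\mathsf{use}\,\ell$.

**Example 2.2.** Consider the threads
$$T_1:\ \mathsf{acq}\,x;\ \mathsf{use}\,g;\ \mathsf{acq}\,y;\ \mathsf{rel}\,x\qquad\qquad T_2:\ \mathsf{acq}\,g;\ \mathsf{use}\,y;\ \mathsf{use}\,x.$$
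Suppose that both finish. Since $T_2$ keeps $g$, it starts after $T_1$ has used $g$. Since $T_1$ keeps $y$, it acquires $y$ after $T_2$ has used it. Finally, $T_2$ uses $x$ after $T_1$ has released it. Four contexts are therefore needed.

### 2.2 Verification problem

> **Reach**
> **Input:** A program $(T_1,\dots,T_n)$ and a target state $q_i$ of each $T_i$.
> **Question:** Is there a run that ends with every $T_i$ in $q_i$?

The pairwise reachability problem of [2, 8, 10] is the case $n=2$, because threads without a target can stay idle.

A *VASS* is a finite automaton with counters over $\mathbb N$, which it can increment and decrement. A *PVASS* also has a stack. A *VASS with nested zero tests* has ordered counters $z_1,\dots,z_d$, and transitions that may require $z_1=\dots=z_j=0$ for some $j$. We use the following results.

**Theorem 2.3.**

1. Reach is undecidable for two recursive threads that are not re-entrant [10].
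2. State reachability in pushdown systems is decidable in polynomial time [3].
3. Reachability between two given configurations is decidable for VASS with nested zero tests [18].
4. Reachability between two given configurations is decidable for PVASS [5].

Item 4 is needed only when some thread is both recursive and re-entrant.

## 3 Threads with Bounded Lock Chains

A nonempty word $w$ over $2^{\mathbb L}$ is *smooth* if consecutive letters differ by at most one lock. All traces are smooth. A *section* of $w$ is a lock $\ell$ together with a maximal interval of positions whose letters contain $\ell$. For a re-entrant thread, a section lasts from an outermost acquisition until the count returns to zero or the run ends. A section with interval $[a,b]$ *crosses* one with interval $[a',b']$ if $a<a'\le b<b'$.

The next definition adapts that of [8] to traces.

**Definition 3.1.** A *chain* of length $r$ is a sequence of sections $s_1,\dots,s_r$ in which each $s_j$ crosses $s_{j+1}$ and is disjoint from $s_{j+2}$, whenever these exist. For $c\ge1$, a smooth word is *$c$-bounded* if it has no chain longer than $c$. A thread is $c$-bounded if all its traces are.

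Taking a factor of a word, or repeating some of its letters in place, preserves $c$-boundedness.

**Example 3.2.** The thread $T_1$ of Example 2.2 is 2-bounded but not 1-bounded. A thread with nested locks, re-entrant or not, is 1-bounded. Indeed, it cannot undo the outermost acquisition of a lock before undoing all later acquisitions.

A *type* is a subset of $\{\mathsf R,\mathsf E,\mathsf C\}$. The problem $\text{Reach}[\theta_1,\dots,\theta_n]$ receives an additional integer $c$, and is restricted to programs such that:

- $T_i$ is recursive only if $\mathsf R\in\theta_i$;
- $T_i$ is re-entrant only if $\mathsf E\in\theta_i$;
- $T_i$ is $c$-bounded unless $\mathsf C\in\theta_i$.

As usual for locking disciplines, the last condition is a promise on the input. We call $T_i$ *chaining* when $\mathsf C\in\theta_i$.

**Theorem 3.3.** $\text{Reach}[\theta_1,\dots,\theta_n]$ is undecidable if and only if there are $i\ne j$ satisfying one of the following conditions:

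- **(U1)** $\{\mathsf R,\mathsf C\}\subseteq\theta_i$ and $\{\mathsf R,\mathsf C\}\subseteq\theta_j$;
- **(U2)** $\mathsf C\in\theta_i$ and $\{\mathsf R,\mathsf E\}\subseteq\theta_j$;
- **(U3)** $\mathsf C\in\theta_i$ and $\{\mathsf E,\mathsf C\}\subseteq\theta_j$.

In all other cases it is decidable, uniformly in $n$ and in the types.

The table restates this classification and adds our complexity result.

| Chaining threads | Without re-entrancy | With re-entrancy |
|---|---|---|
| None | NExpTime-complete | Decidable |
| One | Decidable | Decidable iff no other thread is both recursive and re-entrant |
| At least two | Decidable iff at most one of them is recursive | Decidable iff at most one of them is recursive, none of them is re-entrant, and no thread is both recursive and re-entrant |

## 4 Undecidability Results

Case (U1) is Theorem 2.3(1). We treat (U2) and (U3) by one reduction from the halting problem for two-counter machines [15]. The idea of storing a counter in a re-entrant lock, and having a second thread test it, comes from [2], where (U3) is essentially proved. In the version below, requesting a test creates no crossing. This is what gives (U2).

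### 4.1 Requesting a zero test with nested locks

We use a lock $g$ and locks $x_k,a_k,b_k$ for $k\in\{1,2\}$. The *tester* is neither recursive nor re-entrant. It executes
$$\mathsf{acq}\,a_1;\ \mathsf{acq}\,a_2;\ \mathsf{use}\,g$$
and reaches its target state. In that state it has, for each $k$, the loop
$$\mathsf{acq}\,b_k;\ \mathsf{use}\,x_k;\ \mathsf{rel}\,a_k;\ \mathsf{acq}\,a_k;\ \mathsf{rel}\,b_k.$$
The second thread, the *simulator*, is re-entrant. It starts with $\mathsf{acq}\,g$ and never releases $g$. It touches $a_k$ and $b_k$ only through the sequence
$$\mathsf{test}_k=\mathsf{use}\,b_k;\ \mathsf{use}\,a_k.$$

**Lemma 4.1.** In a run that ends with the tester in its target state, the simulator's count of $x_k$ is zero during every completed $\mathsf{test}_k$. Conversely, suppose that this count is zero and that the tester is in its target state. Then $\mathsf{test}_k$ can be completed, with the tester returning to that state.

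*Proof.* The tester must use $g$ before the simulator starts. So the whole run of the simulator takes place after the tester has first reached its target state.

When the simulator acquires $b_k$, the tester is outside loop $k$ and therefore holds $a_k$. When the simulator later acquires $a_k$, the tester has released it. In between, the tester has entered loop $k$ and used $x_k$. The simulator's count of $x_k$ does not change during the test, so it is zero.

For the converse, let the simulator use $b_k$, and let the tester execute loop $k$ up to and including $\mathsf{rel}\,a_k$. The simulator then uses $a_k$, and the tester finishes its loop. ∎

### 4.2 Simulating a two-counter machine

After acquiring $g$, the simulator follows the control graph of the machine. An increment, a decrement and a zero test of counter $k$ become $\mathsf{acq}\,x_k$, $\mathsf{rel}\,x_k$ and $\mathsf{test}_k$, respectively. Its target is the halting state. By Lemma 4.1, both targets are reachable together exactly when the machine halts. The simulator is not recursive, so this proves (U3).

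For (U2), we keep this encoding for the first counter and store the second on the simulator's stack, above a bottom marker. Every release of the simulator then undoes its most recent unmatched acquisition. We obtain the following result.

**Theorem 4.2.** Reach is undecidable for two threads, one of which is neither recursive nor re-entrant, while the other is recursive and uses nested re-entrant locks.

Adding idle threads gives the "if" direction of Theorem 3.3.

## 5 Reach without Chaining Threads

We first bound the number of contexts needed in a run. We then decide reachability within that bound, and finally show that the bound must be exponential. In this section and the next, let
$$N=(2c+1)^{m+1}.$$

### 5.1 Bounding the number of contexts

Suppose that a thread holds a set $S$ of locks throughout some period. If it always holds more than $S$, its additional sections must overlap, and they contain a chain.

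**Lemma 5.1.** Let $w$ be a $c$-bounded smooth word, and let $S$ be strictly contained in every letter of $w$. There are $r\le c$, positions $0=p_0\le\dots\le p_r=|w|-1$ and locks $\ell_1,\dots,\ell_r\notin S$ such that $\ell_j\in w(t)$ for all $t\in[p_{j-1},p_j]$.

Applying this repeatedly gives a period in which every thread comes down to its permanent locks, both early and late.

**Lemma 5.2.** Let $w_1,\dots,w_n$ be $c$-bounded smooth words of equal length whose letters at each position are pairwise disjoint. Let $t_0<\dots<t_N$ be positions. There are an index $u<N$, an interval $I\subseteq[t_0,t_N]$, sets $S_i$ and positions $a_i,b_i\in I$ such that, for every $i$:

1. $S_i\subseteq w_i(t)$ for all $t\in I$;
2. $a_i\le t_u$ and $t_{u+1}\le b_i$;
3. $w_i(a_i)=w_i(b_i)=S_i$.

A thread can be paused at such a position without obstructing the others. This observation is also used for contextual locking in [2, 13].

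**Theorem 5.3.** For every run of $n$ threads that are $c$-bounded, there is a run with the same local runs and fewer than $(n+1)N$ contexts.

*Proof.* Among the runs with these local runs, choose one with the fewest contexts, and suppose that it has at least $(n+1)N$. Let $w_i(t)$ be the set held by $T_i$ at time $t$. Let $t_0=0$, and let $t_j$ be the end of context number $j(n+1)$. Apply Lemma 5.2.

Call the steps of $T_i$ between times $a_i$ and $b_i$ its *middle steps*. Every step between $t_u$ and $t_{u+1}$ is a middle step. We reorder the run into three parts:

1. the steps before $t_u$ that are not middle steps, in their original order;
2. the middle steps of $T_1$, then those of $T_2$, and so on;
3. the remaining steps, in their original order.

Each local run is unchanged, so only disjointness needs checking.

In part 1, once the steps up to original time $t$ have been processed, $T_i$ holds $w_i(\min(t,a_i))$, which is contained in $w_i(t)$. In part 3, it holds $w_i(\max(t,b_i))$, which is again contained in $w_i(t)$. In part 2, the moving thread $T_j$ holds $w_j(t)$ for some $t\in I$, and every other $T_i$ holds $S_i\subseteq w_i(t)$. In all three cases the held sets are pairwise disjoint.

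Deleting steps does not increase the number of contexts. Part 2 has at most $n$ contexts, whereas the original run had $n+1$ between $t_u$ and $t_{u+1}$. This contradicts minimality. ∎

### 5.2 Deciding context-bounded reachability

**Lemma 5.4.** Given any program, its targets and an integer $K$, it is decidable whether the targets are reachable with at most $K$ contexts. Without re-entrant threads, this takes nondeterministic time polynomial in $K$, $2^m$ and the size of the program.

*Proof.* Guess $k\le K$ and thread indices $i_1,\dots,i_k$. Also guess sets $Y_{i,j}\subseteq\mathbb L$ for $i\in[1,n]$ and $j\in[0,k]$, such that $Y_{i,0}=\emptyset$ and $Y_{i,j}=Y_{i,j-1}$ whenever $i\ne i_j$.

Call $T_i$ *compatible* with the guess if it has a local run to $q_i$ that can be cut into $k$ pieces such that:

- piece $j$ is empty unless $i=i_j$;
- piece $j$ acquires no lock of $\bigcup_{i'\ne i}Y_{i',j-1}$;
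- after piece $j$, the held set is contained in $Y_{i,j}$.

Given a run with $k$ contexts, take $Y_{i,j}$ to be the set held by $T_i$ after context $j$. Then all threads are compatible. Conversely, if all threads are compatible, execute their pieces in order. No thread acquires a lock held by another, so the result is a run. It therefore suffices to decide compatibility.

If $T_i$ is not re-entrant, we store its held set and the index $j$ in the control state and apply Theorem 2.3(2). This also gives the time bound.

If $T_i$ is re-entrant, we build a PVASS with a counter $(\ell,e)$ for each lock $\ell$ and each $e\in[0,k]$. During piece $j$, the count of $\ell$ is stored in $(\ell,e)$, where $e<j$ is the largest index with $\ell\notin Y_{i,e}$. Thus, whenever the third condition requires a count to be zero, its counter is abandoned for a fresh one. The first two conditions are enforced by the control state.

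After piece $k$, in state $q_i$, the PVASS may empty its stack and the counters that have not been abandoned. It accepts with an empty stack and all counters zero. Abandoned counters are never modified, so acceptance certifies exactly the required zero tests. Theorem 2.3(4) applies. ∎

Theorem 5.3 and Lemma 5.4 together answer the question of [2].

**Theorem 5.5.** Reach is decidable for any number of recursive, re-entrant, $c$-bounded threads. In particular, it is decidable for nested re-entrant locks. Without re-entrancy it is in NExpTime, with $n$ and $c$ part of the input.

Some use of PVASS is unavoidable, by a variant of the observation in [2]. Let one thread simulate a one-dimensional PVASS with a single re-entrant lock, and let a second thread acquire that lock and stop. Both targets are reachable together exactly when the PVASS can finish with its counter at zero.

### 5.3 A matching lower bound

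We now force two 2-bounded threads to agree on a word of length $2^d$ over an alphabet $\Sigma$, where $d\ge1$. Both threads guess each letter, and locks serve only to rule out a disagreement. The same principle is used for broadcast networks in [4]. To keep the threads in step without long chains, we nest copies of Example 2.2 inside each other and exchange the roles of the threads at each level.

The locks are $g$, a lock $z_\sigma$ for each $\sigma\in\Sigma$, and $x_j^k,y_j^k$ for $j\in[1,d]$ and $k\in\{1,2\}$. For $0\le j<d$, define
$$
\begin{aligned}
\mathsf{open}_j&=\mathsf{acq}\,x_{j+1}^2;\ \mathsf{acq}\,x_{j+1}^1,
&\qquad \mathsf{body}_j&=\mathsf{hand}_{j+1}^1;\ \mathsf{hand}_{j+1}^2,\\
\mathsf{close}_j&=\mathsf{rel}\,y_{j+1}^2;\ \mathsf{rel}\,y_{j+1}^1,
& \mathsf{core}_j&=\mathsf{frame}_{j+1}^1;\ \mathsf{frame}_{j+1}^2.
\end{aligned}
$$
For $1\le j\le d$, define
$$
\begin{aligned}
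\mathsf{frame}_j^k&=\mathsf{open}_j;\ \mathsf{use}\,y_j^k;\ \mathsf{body}_j;\ \mathsf{use}\,x_j^k;\ \mathsf{close}_j,\\
\mathsf{hand}_j^k&=\mathsf{acq}\,y_j^k;\ \mathsf{core}_j;\ \mathsf{rel}\,x_j^k.
\end{aligned}
$$
At the last level:

- $\mathsf{open}_d$ picks a letter $\sigma$ and acquires every $z_{\sigma'}$ with $\sigma'\ne\sigma$;
- $\mathsf{close}_d$ releases these locks in reverse order;
- $\mathsf{body}_d$ is empty;
- $\mathsf{core}_d$ picks a letter $\sigma$ and executes $\mathsf{use}\,z_\sigma$.

The two threads are
$$T_0:\ \mathsf{open}_0;\ \mathsf{use}\,g;\ \mathsf{body}_0\qquad\qquad T_1:\ \mathsf{acq}\,g;\ \mathsf{core}_0.$$

For $j\ge1$, a word $v\in\{1,2\}^j$ identifies one occurrence of a level-$j$ frame in $T_{j\bmod 2}$, and one occurrence of a level-$j$ hand in the other thread. We write $\mathsf{frame}(v)$, $\mathsf{hand}(v)$, $\mathsf{core}(v)$ and so on for these occurrences and their parts. The empty word $\epsilon$ refers to level 0, where no $\mathsf{close}$ is executed. Each thread picks one letter for every $v\in\{1,2\}^d$, in lexicographic order.

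**Lemma 5.6.** Two complete local runs of $T_0$ and $T_1$ can be interleaved into a run if and only if they pick the same word. Every such run has at least $2^d$ contexts.

*Proof.* Consider such a run. We prove by induction on $|v|$ that
$$\mathsf{core}(v)\text{ is executed after }\mathsf{open}(v)\text{ ends and before }\mathsf{close}(v)\text{ begins.}\tag{$*$}$$
For $v=\epsilon$, this holds because $T_0$ must use $g$ before $T_1$ acquires it.

Assume $(*)$ for $v$, with $j=|v|<d$, and fix $k$. Let $A$ be the thread executing $\mathsf{body}(v)$, and $B$ the thread executing $\mathsf{core}(v)$. In $\mathsf{frame}(vk)$, thread $B$ uses $y_{j+1}^k$ and later $x_{j+1}^k$. By $(*)$, both uses lie between $\mathsf{open}(v)$ and $\mathsf{close}(v)$.

Thread $A$ holds $y_{j+1}^k$ from the first step of $\mathsf{hand}(vk)$ until $\mathsf{close}(v)$, so the first use precedes $\mathsf{hand}(vk)$. It holds $x_{j+1}^k$ from $\mathsf{open}(v)$ until the last step of $\mathsf{hand}(vk)$, so the second use follows $\mathsf{hand}(vk)$. Hence $\mathsf{core}(vk)$ lies between the two uses, which proves $(*)$ for $vk$.

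When $|v|=d$, property $(*)$ forces the two letters picked at $v$ to be equal. Moreover, the $2^d$ cores of level $d$ belong to one thread, and the other thread uses a lock between any two of them. They therefore lie in distinct contexts.

Conversely, suppose that the two words are equal. We interleave $\mathsf{body}(v)$ and $\mathsf{core}(v)$ recursively. If $|v|=d$, execute the core, whose lock is free. Otherwise, with $A$, $B$ and $j$ as above, do the following for $k=1$ and then for $k=2$:

1. $B$ executes $\mathsf{open}(vk)$ and uses $y_{j+1}^k$;
2. $A$ acquires $y_{j+1}^k$;
3. $\mathsf{body}(vk)$ and $\mathsf{core}(vk)$ are interleaved recursively;
4. $A$ releases $x_{j+1}^k$;
5. $B$ uses $x_{j+1}^k$ and executes $\mathsf{close}(vk)$.

Before step 1, the lock $y_{j+1}^k$ is free. The locks $z_\sigma$ and all locks of index greater than $j+1$ are free before step 1 and after step 5. So every acquisition is possible. The required run consists of $\mathsf{open}_0;\mathsf{use}\,g$ by $T_0$, then $\mathsf{acq}\,g$ by $T_1$, and then this schedule for $\epsilon$. ∎

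**Lemma 5.7.** The threads $T_0$ and $T_1$ can be implemented as 2-bounded threads that are neither recursive nor re-entrant, have size polynomial in $d$ and $|\Sigma|$, and use at most $8d+|\Sigma|+1$ locks.

*Proof.* Keep a single copy of the code of each $\mathsf{core}_j$, with the frames inside it expanded down to the next cores. For $j\ge1$, the copy of $\mathsf{core}_j$ is entered from at most four places, all in the same thread.

Give each such place its own return lock. The thread acquires this lock just before entering the core. At the end of the core, it releases one of these return locks and continues at the corresponding place. Only the lock that it holds can be released, so it returns correctly. Return locks are private to a thread, and so do not affect Lemma 5.6.

Consider a complete local run. Every core releases all the locks that it acquires, and releases no others. Inspecting the definitions, the only crossings are those of an $x$-section from some $\mathsf{open}(v)$ with a $y$-section from $\mathsf{body}(v)$. No section is therefore both crossed and crossing, and there is no chain of length three. Every other local run is a prefix of a complete one. ∎

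Taking $|\Sigma|=1$ gives two threads with at most $8d+2$ locks that need $2^d$ contexts. For fixed $n\ge2$ and $c\ge2$, the optimal bound in Theorem 5.3 is thus $2^{\Theta(m)}$.

**Theorem 5.8.** Reach for $c$-bounded threads without re-entrancy is NExpTime-complete. It is NExpTime-hard already for $n=c=2$.

*Proof.* The upper bound is in Theorem 5.5. For hardness, fix a nondeterministic one-tape Turing machine running in exponential time, and take an input word.

Write the accepting computation histories with every second configuration reversed. These histories form the intersection of two context-free languages [6]. Pushdown automata $A_0$ and $A_1$ for them can be built in polynomial time. Allow any amount of padding at the end of a history. For a polynomially bounded $d$, the input is then accepted exactly when $A_0$ and $A_1$ accept a common word of length $2^d$.

Let $T_i$ use its stack to simulate $A_i$ on the letters it picks, and let it enter its target when it has finished and $A_i$ accepts. This adds no lock action, so the threads remain 2-bounded. Lemma 5.6 shows that the reduction is correct. ∎

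## 6 Decidability Results with Chaining Threads

Theorem 5.3 does not apply in the presence of a chaining thread. We instead simplify each bounded thread in a way that is valid in every environment.

### 6.1 Replacing a thread by finitely many runs

For nonempty words $u,w$ over $2^{\mathbb L}$, write $u\preceq w$ if there is a nondecreasing surjection $\varphi$ from the positions of $w$ onto those of $u$ such that $u(\varphi(t))\subseteq w(t)$ for all $t$. This is a quasi-order, and it is compatible with concatenation. For fixed $u$, the language $\{w\mid u\preceq w\}$ is effectively regular, since an automaton can guess $\varphi$.

**Lemma 6.1.** Suppose that a thread follows a local run with trace $w$ in some run of a program. This local run can be replaced by any local run $\rho$ of the same thread with trace $u\preceq w$, without changing the other local runs.

*Proof.* Replace the $t$-th step of the thread by the next step of $\rho$ if $\varphi(t)=\varphi(t-1)+1$, and delete it otherwise. All of $\rho$ is executed, and at each moment the thread holds a subset of what it held in the original run. ∎

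Recall that a quasi-order is a *well-quasi-order* (wqo) if every infinite sequence $w_1,w_2,\dots$ has indices $i<j$ with $w_i\preceq w_j$.

**Lemma 6.2.** The relation $\preceq$ is a wqo on the $c$-bounded smooth words over $2^{\mathbb L}$.

To use this effectively, we must test regular properties of traces. For a re-entrant thread, a trace records unboundedly many moments at which a count is zero. We show in the appendix that bounded chains allow the corresponding tests to be postponed until they are nested.

**Lemma 6.3.** Let $T$ be a $c$-bounded thread that is not both recursive and re-entrant. Given a state $q$ and a regular language $R$ over $2^{\mathbb L}$, it is decidable whether some local run of $T$ ends in $q$ and has its trace in $R$.

The next step is a standard saturation argument, in the style of Valk and Jantzen [19].

**Theorem 6.4.** For $T$ and $q$ as in Lemma 6.3, one can compute a finite set $F$ of local runs to $q$ with the following property. In any program containing $T$ with target $q$, restricting $T$ to the runs in $F$ does not change the answer to Reach.

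*Proof.* Start with $F=\emptyset$. Use Lemma 6.3 to decide whether some local run to $q$ has a trace that is not above the trace of any member of $F$. If so, find such a run by enumeration, add it to $F$, and repeat. The procedure stops by Lemma 6.2. At that point, Lemma 6.1 replaces any local run to $q$ by a member of $F$. ∎

### 6.2 Completing the classification

*Proof of Theorem 3.3.* Section 4 gives the undecidable cases. Assume that none of (U1), (U2) and (U3) holds.

If no thread is chaining, Theorem 5.5 applies. Otherwise, since (U2) fails, no non-chaining thread is both recursive and re-entrant. By Theorem 6.4, we may restrict each of them to a computable finite set of local runs.

Suppose that exactly one thread is chaining. The other threads then take at most $B$ steps in total, for a computable $B$. So $2B+1$ contexts suffice, and Lemma 5.4 decides the instance.

Suppose that at least two threads are chaining. None of them is re-entrant, since (U3) fails, and at most one is recursive, since (U1) fails. We build a pushdown system whose control state stores their states and held sets, together with the chosen local run and current position of every other thread. Its stack is that of the recursive chaining thread, if there is one. Theorem 2.3(2) decides the instance. ∎

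## A Proofs of Section 5

### A.1 Proof of Lemma 5.1

The sections of locks outside $S$ cover all positions of $w$. Choose an inclusion-minimal subcover $s_1,\dots,s_r$, ordered by left endpoint. Let $\ell_j$ and $[a_j,b_j]$ be the lock and the interval of $s_j$. By minimality, the sequences $(a_j)$ and $(b_j)$ are strictly increasing, and $b_j<a_{j+2}$.

Since the intervals cover all positions, $a_{j+1}\le b_j+1$. If equality held, one lock would disappear and another would appear between positions $b_j$ and $b_j+1$, contradicting smoothness. So $s_j$ crosses $s_{j+1}$. The subcover is a chain, and $r\le c$. It remains to set $p_j=a_{j+1}$ for $1\le j<r$. ∎

### A.2 Proof of Lemma 5.2

For an interval $J$, let
$$S_i(J)=\bigcap_{t\in J}w_i(t),\qquad \mu(J)=\sum_i|S_i(J)|.$$
By disjointness, $\mu(J)\le m$. Call the intervals $[t_u,t_{u+1}]$ *elementary*.

Start with $I=[t_0,t_N]$, and divide it into $2c+1$ consecutive blocks, each made of the same number of elementary intervals. If some block $B$ has $\mu(B)>\mu(I)$, replace $I$ by $B$ and repeat. There are at most $m$ replacements. Since $N=(2c+1)^{m+1}$, every required division is possible. At the end, $S_i(B)=S_i(I)$ for every block $B$ and every $i$. Put $S_i=S_i(I)$.

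Suppose that $w_i$ has no letter equal to $S_i$ in the first $c$ blocks. Lemma 5.1 cuts the union of these blocks at no more than $c-1$ inner positions. One of the $c$ blocks, say $B$, has none of these positions in its interior, so it lies within a single piece. Some lock outside $S_i$ is then held throughout $B$, contradicting $S_i(B)=S_i$.

We therefore find $a_i$ in the first $c$ blocks and, in the same way, $b_i$ in the last $c$ blocks. Any elementary interval of the central block serves as $[t_u,t_{u+1}]$. ∎

## B Proofs of Section 6

### B.1 Proof of Lemma 6.2

We use the closure of wqos under finite unions and finite products. We also use Higman's lemma: finite sequences over a wqo are well-quasi-ordered by subsequence embedding [7].

For $S\subseteq\mathbb L$, let $W_S$ be the set of $c$-bounded smooth words all of whose letters contain $S$. We prove that $W_S$ is a wqo by downward induction on $|S|$. The lemma is the case $S=\emptyset$.

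Let $V_S$ consist of the words of $W_S$ with no letter equal to $S$. If $S=\mathbb L$, this set is empty. Otherwise, by Lemma 5.1, each of its words is a concatenation of at most $c$ words of $\bigcup_{\ell\notin S}W_{S\cup\{\ell\}}$. By induction and compatibility with concatenation, $V_S$ is a wqo. Let $V$ be $V_S$ together with the empty word, taken to be comparable only to itself. Then $V$ is also a wqo.

Every word of $W_S\setminus V_S$ has a unique decomposition
$$v_0\,S\,(v_1S)\cdots(v_rS)\,v_\infty,$$
with $r\ge0$ and all $v_j\in V$. The triples $(v_0,(v_1,\dots,v_r),v_\infty)$ form a wqo by Higman's lemma.

Suppose that the triple of $u$ is below the triple of $w$. On the prefix $v_0S$, the suffix $v_\infty$ and the matched factors $v_jS$, use the maps given by these comparisons, sending each displayed letter $S$ to its counterpart. Map every position of an unmatched factor of $w$ to the last position of $u$ reached so far. That position carries the letter $S$, which is contained in every letter of $w$. The resulting map witnesses $u\preceq w$. Hence $W_S$ is a wqo. ∎

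### B.2 Proof of Lemma 6.3

If $T$ is not re-entrant, we store its held set and the state of an automaton for $R$ in the control state, and apply Theorem 2.3(2). Assume from now on that $T$ is re-entrant and not recursive.

*Groups of sections.* Fix a $c$-bounded trace $w$. Join two sections when one crosses the other, and call the connected components *groups*. The union of the intervals of a group is an interval, called its *span*. Distinct sections start at distinct positions, since $w$ is smooth and begins with $\emptyset$.

**Claim 1.** A group has at most $N$ sections.

*Proof.* Otherwise, let $t_0<\dots<t_N$ be the starting positions of $N+1$ of its sections. Lemma 5.2, with $n=1$, gives positions $t_0\le a\le t_u<t_{u+1}\le b$ such that $w(a)=w(b)=S$ and $S$ is held throughout $[a,b]$.

A section meeting $[a,b]$ contains $[a,b]$ if its lock is in $S$, and otherwise lies strictly between $a$ and $b$. Sections of the second kind can therefore be joined only to sections of the second kind. The section starting at $t_{u+1}$ is of this kind, since it does not contain $a$. So the whole group lies strictly between $a$ and $b$. This is impossible, because one of its sections starts at $t_0\le a$. ∎

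**Claim 2.** If the spans of two distinct groups meet, then one span is contained in a single section of the other group.

*Proof.* Two intersecting sections from different groups are nested. Choose such a pair, say $s'\subseteq s$. A section $s''$ joined to $s'$ meets $s$, so it is nested with $s$. It cannot contain $s$, since it would then contain $s'$. Thus $s''\subseteq s$, and by connectivity the whole group of $s'$ lies in $s$. ∎

By Claim 2, groups open and close in last-in first-out order. At most $m$ are open at any position, since each of them has a section at that position.

*The simulation.* We build a VASS with nested zero tests that has $m$ levels of $N$ counters each, ordered by decreasing level. Its control state stores:

- the state of $T$, the held set, and the state of an automaton for $R$ reading the successive held sets;
- a height $D\in[0,m]$, initially 0;
- a set of *allocated* counters of levels at most $D$;
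- an injective assignment of allocated counters to the held locks.

The counter assigned to $\ell$ is meant to contain $h(\ell)-1$. Internal actions of $T$ are simulated in the control state. The other moves are as follows.

- To acquire a held lock, increment its counter.
- To acquire a lock that is not held, optionally increase $D$ by one. Then allocate an unallocated counter of level at most $D$ and assign it to the lock.
- To release a held lock, either decrement its counter or remove the lock from the held set. In the second case the counter stays allocated but is no longer assigned.
- If $D\ge1$ and no counter of level $D$ is assigned, the VASS may *close* that level. It tests that all counters of levels at least $D$ are zero, marks those of level $D$ as unallocated, and decreases $D$. This is a nested zero test.

When $T$ is in $q$ and the automaton accepts, the VASS may stop the simulation and decrement the assigned counters freely. It accepts if all counters are then zero.

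*Soundness.* Consider an accepting computation. Unallocated counters are always zero. A counter that loses its assignment is left unchanged until it is tested, either when its level is closed or at acceptance. It was therefore zero when it lost its assignment. By induction on the simulated steps, the stored held set is exact and the counter of each held lock $\ell$ contains $h(\ell)-1$. The simulated steps thus form a local run to $q$ with trace in $R$.

*Completeness.* Consider a local run to $q$ with trace in $R$. Open a new level when the first section of a group starts, and allocate the counters of all sections of that group on this level. Close the level when the last section of the group is released.

By Claim 1, the $N$ counters of a level suffice. By Claim 2, $m$ levels suffice and each level is topmost when it is closed. A counter is zero when its section ends with a release, so all tests succeed. After the last step, emptying the assigned counters leads to acceptance.

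The lemma now follows from Theorem 2.3(3). ∎
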